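\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}

\title{A short proof of exponential decay estimates for boundary layer
solutions to one-dimensional Poisson-Nernst-Planck systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsieh and Lin proved that electroneutral perturbations of boundary layer
solutions to the one-dimensional Poisson-Nernst-Planck (PNP) system decay in
$H^{-1}_x$ at a rate independent of the small parameter $\eps$, provided the
Robin coefficient is not too small. Their proof depends on a pointwise
description of the layers. We prove their linear and nonlinear theorems
without any such description. The first integral of the steady equation
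reduces all the error terms due to the layers to one number, the Dirichlet
integral of the steady potential, and the Robin condition bounds that number
after one integration by parts. The hypothesis we need is weaker than theirs,
and the decay rates are explicit.
\end{abstract}

\section{Introduction}

The Poisson-Nernst-Planck (PNP) system describes ions that diffuse and drift
in their own electric field. For two monovalent species between insulating
walls, it reads
\begin{equation}\label{pnp}
n_t=(n_x-n\phi_x)_x,\qquad p_t=(p_x+p\phi_x)_x,\qquad \eps\phi_{xx}=n-p
\end{equation}
for $x\in(-1,1)$ and $t>0$, with
\begin{equation}\label{bc}
n_x-n\phi_x=p_x+p\phi_x=0,\qquad \phi\pm\gamma\phi_x=\pm V
\qquad\text{at }x=\pm1 .
\end{equation}
Here $n$ and $p$ are the densities of anions and cations, $\phi$ is the
electrostatic potential, and $\eps>0$ is the scaled dielectric constant. The
Robin coefficient $\gamma=\gamma_\eps>0$ may depend on $\eps$. Any two
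distinct boundary voltages can be brought to the form $\pm V$ with $V>0$ by a
shift of $\phi$ and a reflection. We write $\int$ for the integral over
$(-1,1)$ and $\|\cdot\|$ for the norm of $L^2(-1,1)$.

When both species have mass $m_0>0$, the steady state is $(n^0,p^0,\psi)$,
where $\psi\in C^2[-1,1]$ and
\begin{equation}\label{steady}
\begin{gathered}
n^0=\frac{m_0e^{\psi}}{\int e^{\psi}},\qquad
p^0=\frac{m_0e^{-\psi}}{\int e^{-\psi}},\qquad \eps\psi_{xx}=n^0-p^0,\\
\psi(\pm1)\pm\gamma\psi_x(\pm1)=\pm V .
\end{gathered}
\end{equation}
Lee, Lee, Hyon, Lin and Liu \cite{LLHLL} showed that if $\gamma/\sqrt\eps$
has a finite limit as $\eps\to0$, then $\psi$ develops boundary layers in
which $\psi_x$ is of order $\eps^{-1/2}$.

For fixed $\eps$, convergence to equilibrium in systems of this type is well
known (cf.~\cite{BHN,BD,CI}). Hsieh and Lin \cite{HL} obtained a decay rate
for \eqref{pnp}--\eqref{bc} that is independent of $\eps$, and Hsieh \cite{H}
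extended their method to radial solutions in annuli. More recently, Abdo
\cite{A} used logarithmic Sobolev inequalities to obtain an
$\eps$-independent rate after a waiting time that depends on $\eps$. That
result requires species of both signs to be in contact with a reservoir, so
it does not apply to \eqref{bc}.

The argument of \cite{HL} takes from \cite{LLHLL} the oddness, monotonicity
and convexity properties of $\psi$, together with a pointwise exponential
bound. From these it derives estimates for $\int e^{\pm\psi}$, for the
negative part and the $L^1$ norm of $n^0+p^0-m_0$, for $\psi_x(0)$, and for
$\|\psi_x\|$. We show that all of this can be replaced by the two elementary
facts
\[
n^0+p^0=\text{const}+\frac\eps2\psi_x^2,\qquad
\|\psi_x\|^2\le\frac{V^2}{2\gamma}.
\]
One completion of a square then handles both the linear and the nonlinear
problem.

\subsection{Main Results}

Write $(n,p,\phi)=(n^0,p^0,\psi)+(\tilde n,\tilde p,\tilde\phi)$ and set
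\[
\delta^0=n^0-p^0,\quad \eta^0=n^0+p^0,\quad
\tilde\delta=\tilde n-\tilde p,\quad \tilde\eta=\tilde n+\tilde p .
\]
The perturbation solves the following system with $\sigma=1$, and the choice
$\sigma=0$ gives the linearized problem:
\begin{equation}\label{pert}
\begin{cases}
\tilde\delta_t=\big(\tilde\delta_x-\eta^0\tilde\phi_x
   -(\psi_x+\sigma\tilde\phi_x)\tilde\eta\big)_x,\\
\tilde\eta_t=\big(\tilde\eta_x-\delta^0\tilde\phi_x
   -(\psi_x+\sigma\tilde\phi_x)\tilde\delta\big)_x,\\
\eps\tilde\phi_{xx}=\tilde\delta .
\end{cases}
\end{equation}
At $x=\pm1$ the two fluxes in large parentheses vanish and
$\tilde\phi\pm\gamma\tilde\phi_x=0$. As in \cite{HL}, the results are
estimates for a given solution. We allow any weak solution with
$\tilde n,\tilde p\in C([0,T];L^2)\cap L^2(0,T;H^1)$ for all $T>0$. We always
assume that $\int\tilde n=\int\tilde p=0$ at $t=0$. This persists for $t>0$
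by the no-flux conditions.

Following \cite{HL}, let
\[
D=\int_{-1}^x\tilde\delta\,dy,\qquad H=\int_{-1}^x\tilde\eta\,dy,\qquad
d=\frac12\int D,\qquad \bar D=D-d .
\]
Then $D=H=0$ at $x=\pm1$, and $\int\bar D=0$. With $h=\frac12\int H$ and
$\bar H=H-h$, the energy of \cite{HL} is
\[
I(t)=\frac12\int(\bar D^2+\bar H^2)+d^2+h^2
=\frac12\big(\|D\|^2+\|H\|^2\big),\qquad I_0=I(0).
\]
It is equivalent to the squared $H^{-1}_x$ norm of $(\tilde n,\tilde p)$; see
Appendix~I. Put
\[
\lambda=\frac{\gamma}{1+\gamma}\in(0,1),\qquad
m_*=m_0-\frac{\eps V^2}{8\gamma}.
\]
Our only hypothesis on the parameters is
\begin{equation}\label{hyp}
\frac{\eps V^2}{2\gamma}\le m_0\lambda .
\end{equation}
It implies $m_*>\frac34m_0$.

\medskip
\noindent{\bf Linear Stability}

\begin{theorem}\label{lin}
Let $\sigma=0$ and assume \eqref{hyp}. Then, for $t>0$,
\begin{equation}\label{lin-ineq}
I'\le-\|D_x\|^2-\frac12\|H_x\|^2-\frac{m_*}{\eps}\|\bar D\|^2 .
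\end{equation}
\end{theorem}

\begin{corollary}\label{lin-cor}
In the setting of Theorem~\ref{lin}, for $t\ge0$,
\[
\|\tilde n\|_{H^{-1}_x}^2+\|\tilde p\|_{H^{-1}_x}^2\le I(t)
\le I_0\,e^{-\pi^2t/4}.
\]
\end{corollary}

\noindent{\bf Nonlinear Stability}

\begin{theorem}\label{nl}
Let $\sigma=1$, assume \eqref{hyp}, and let the initial densities
$n(\cdot,0),p(\cdot,0)\in L^2$ be nonnegative. Then, for $t>0$,
\begin{equation}\label{nl-ineq}
I'\le-\|D_x\|^2-\Big(\frac12-\frac{d^2}{m_0\eps}\Big)\|H_x\|^2
-\frac{2m_*-m_0}{4\eps}\|\bar D\|^2 .
\end{equation}
If also $I_0<\theta m_0\eps/2$ with $0<\theta<1$, then
$\frac12-\frac{d^2}{m_0\eps}>\frac{1-\theta}2$ for all $t\ge0$.
\end{theorem}

\begin{corollary}\label{nl-cor}
In the setting of Theorem~\ref{nl}, if $I_0<\theta m_0\eps/2$ with
$0<\theta<1$, then, for $t\ge0$,
\[
\|\tilde n\|_{H^{-1}_x}^2+\|\tilde p\|_{H^{-1}_x}^2\le I(t)
\le I_0\,e^{-(1-\theta)\pi^2t/4}.
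\]
\end{corollary}

\begin{remark}\rm
These statements contain Theorems 1.1 and 1.3 and Corollaries 1.2 and 1.4 of
\cite{HL}.\footnote{We refer to the arXiv version. Its Corollary 1.4 also
bounds $\|D\|^2+\|H\|^2=2I$; there $I_0$ must be read as $2I_0$, as one sees
by letting $t\to0$.} To see this, let
\[
K_0=\sup_{0<|y|\le V}\frac{|e^y-1|}{|y|}\ge1,\qquad
M=\sqrt{\frac{m_0}{2e^V}},\qquad s=\frac{K_0V\sqrt\eps}{M}.
\]
The hypotheses of \cite{HL} are that $\eps$ is small, that
$\gamma\le\gamma_{\max}$, and that
\[
\gamma>\frac{(1+2\gamma_{\max})^2+3}{4}\,s
=(1+\gamma_{\max}+\gamma_{\max}^2)\,s .
\]
The conclusions there are \eqref{lin-ineq} and \eqref{nl-ineq} with
$m_0(1-s)$ in place of $m_*$. The resulting constants $m_0(1-s)$ and
$m_0(1-2s)$ exceed $m_0/2$ once $\eps<(M/(4K_0V))^2$.

These hypotheses give $s<\lambda<\gamma$, and the definition of $s$ gives
$\eps V^2\le m_0s^2/2$. Hence
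\[
\frac{\eps V^2}{2\gamma}\le\frac{m_0s^2}{4\gamma}<\frac{m_0s}{4}<m_0\lambda .
\]
Thus \eqref{hyp} holds, and $m_*>m_0(1-s/16)>m_0(1-s)$, as required.

Condition \eqref{hyp} is strictly weaker. If $\gamma/\sqrt\eps\to\gamma_0$,
it holds for small $\eps$ whenever $\gamma_0>V/\sqrt{2m_0}$, whereas the
threshold in \cite{HL} grows like $e^{3V/2}$.
\end{remark}

The variables $(D,H)$, the energy law of Lemma~\ref{law}, the use of
$n+p\ge0$ to control the cubic term, and the final continuity argument are
due to Hsieh and Lin \cite{HL}. The routine facts in the appendices appear
there as well. We reprove everything we use. The first integral is classical,
and so is the device of testing a monotone elliptic equation with its
solution. In \cite{HL} the first integral serves to bound $\|\psi_x\|$ from
the pointwise estimates. Our change is to bound $\|\psi_x\|$ directly and to
use the first integral to eliminate $\eta^0$ from the energy law
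(Lemmas~\ref{ss} and~\ref{key}).

Section~\ref{sec-lin} contains the three lemmas and the proofs of
Theorem~\ref{lin} and Corollary~\ref{lin-cor}. Section~\ref{sec-nl} treats
the nonlinear problem.

\section{Proof of linear stability}\label{sec-lin}

We begin with the energy law, for both values of $\sigma$ at once. For
$a\in\{\frac12,1\}$, define
\[
Q_a=a\bar D^2+(1+\lambda)d\bar D+\lambda d^2,\qquad
R_a=\frac1\eps\int\eta^0Q_a+(1-\lambda)d\int\psi_xH_x .
\]

\begin{lemma}\label{law}
For $\sigma\in\{0,1\}$ and $t>0$,
\begin{equation}\label{energy}
I'=-\|D_x\|^2-\|H_x\|^2-R_1-\frac{\sigma}{2\eps}\int H_xD^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Poisson equation gives $\eps\tilde\phi_x=D+b$ for some $b=b(t)$. Since
$D(\pm1)=0$, the Robin condition gives $\eps\tilde\phi(\pm1)=\mp\gamma b$.
Integrating $\eps\tilde\phi_x$ over $(-1,1)$, we find $2d+2b=-2\gamma b$, so
\begin{equation}\label{field}
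\eps\tilde\phi_x=D-(1-\lambda)d=\bar D+\lambda d .
\end{equation}
Integrating \eqref{pert} from $-1$ to $x$ gives
\begin{align*}
D_t&=D_{xx}-\eta^0\tilde\phi_x-(\psi_x+\sigma\tilde\phi_x)H_x,\\
H_t&=H_{xx}-\delta^0\tilde\phi_x-(\psi_x+\sigma\tilde\phi_x)D_x .
\end{align*}
Test these equations with $D$ and $H$, and add. The drift terms combine into
$-\int(\psi_x+\sigma\tilde\phi_x)(DH)_x$. Integrating by parts, we obtain
\[
I'=-\|D_x\|^2-\|H_x\|^2-\int\eta^0\tilde\phi_xD
+\int(\psi_{xx}D-\delta^0\tilde\phi_x)H+\frac\sigma\eps\int D_xDH .
\]
By \eqref{field} and $\delta^0=\eps\psi_{xx}$,
\[
\eps\tilde\phi_xD=(\bar D+\lambda d)(\bar D+d)=Q_1,\qquad
\psi_{xx}D-\delta^0\tilde\phi_x=(1-\lambda)d\,\psi_{xx}.
\]
Integration by parts in the last two integrals now gives \eqref{energy}.

For weak solutions, the equations for $D$ and $H$ hold in $L^2_{x,t}$ on
bounded time intervals. So $I$ is absolutely continuous and the computation
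is valid for almost every $t$. The right side of \eqref{energy} is continuous
in $t$, hence \eqref{energy} holds for every $t>0$.
\end{proof}

The next lemma is all we need to know about the steady state.

\begin{lemma}\label{ss}
We have $\|\psi_x\|^2\le V^2/(2\gamma)$, and
$\eta^0=c+\frac\eps2\psi_x^2$ with a constant $c\ge m_*$.
\end{lemma}

\begin{proof}
Since $\log n^0-\log p^0-2\psi$ is constant and $\int(n^0-p^0)=0$,
\[
2\eps\int\psi\psi_{xx}=\int(n^0-p^0)(\log n^0-\log p^0)\ge0 .
\]
Integration by parts and the Robin condition therefore give
\[
\|\psi_x\|^2\le\big[\psi\psi_x\big]_{-1}^{1}
=\frac1\gamma\sum_{\pm}\psi(\pm1)\big(\pm V-\psi(\pm1)\big)
\le\frac{V^2}{2\gamma},
\]
because $y(\pm V-y)\le V^2/4$ for all real $y$. Next,
$\eta^0_x=\delta^0\psi_x=\eps\psi_{xx}\psi_x$, so
$c=\eta^0-\frac\eps2\psi_x^2$ is constant. As $\int\eta^0=2m_0$, we get
$c=m_0-\frac\eps4\|\psi_x\|^2\ge m_*$.
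\end{proof}

\begin{lemma}\label{key}
If \eqref{hyp} holds and $a\in\{\frac12,1\}$, then
\[
R_a\ge\frac{a\,m_*}{\eps}\|\bar D\|^2-\frac12\|H_x\|^2 .
\]
\end{lemma}

\begin{proof}
Using $\int\bar D=0$ and completing the square, we have
\begin{gather*}
\int Q_a=a\|\bar D\|^2+2\lambda d^2\ge0,\\
Q_a\ge\frac12\big(\bar D+(1+\lambda)d\big)^2-\frac{1+\lambda^2}{2}d^2\ge-d^2 .
\end{gather*}
Insert $\eta^0=c+\frac\eps2\psi_x^2$ into $R_a$ and apply Young's inequality
to the last term:
\begin{align*}
R_a&=\frac c\eps\int Q_a+\frac12\int\psi_x^2Q_a+(1-\lambda)d\int\psi_xH_x\\
&\ge\frac{m_*}{\eps}\big(a\|\bar D\|^2+2\lambda d^2\big)
-d^2\|\psi_x\|^2-\frac12\|H_x\|^2 .
\end{align*}
By Lemma~\ref{ss} and \eqref{hyp},
$\|\psi_x\|^2\le m_0\lambda/\eps\le2m_*\lambda/\eps$. So the terms in $d^2$
have a nonnegative sum and can be dropped.
\end{proof}

\subsection{Proof of Theorem~\ref{lin}}

Take $\sigma=0$ in Lemma~\ref{law} and $a=1$ in Lemma~\ref{key}.\qed

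\subsection{Proof of Corollary~\ref{lin-cor}}

Since $D$ and $H$ vanish at $\pm1$, Poincar\'e's inequality gives
\begin{equation}\label{poin}
\|D_x\|^2+\|H_x\|^2\ge\frac{\pi^2}{4}\big(\|D\|^2+\|H\|^2\big)
=\frac{\pi^2}{2}I .
\end{equation}
Hence \eqref{lin-ineq} implies $I'\le-\frac{\pi^2}4I$. Integrate in time and
use \eqref{norm} from Appendix~I.\qed

\section{Proof of nonlinear stability}\label{sec-nl}

\noindent{\bf Proof of Theorem~\ref{nl}.}
The densities stay nonnegative (Appendix~II), so
$H_x=n+p-\eta^0\ge-\eta^0$. Expanding $D^2=(\bar D+d)^2$ and using
$\int H_x=0$ and Young's inequality, we get
\begin{align*}
-\frac1{2\eps}\int H_xD^2
&=-\frac1{2\eps}\int H_x\bar D^2-\frac d\eps\int H_x\bar D\\
&\le\frac1{2\eps}\int\eta^0\bar D^2
+\frac{d^2}{m_0\eps}\|H_x\|^2+\frac{m_0}{4\eps}\|\bar D\|^2 .
\end{align*}
Since $R_1-\frac1{2\eps}\int\eta^0\bar D^2=R_{1/2}$, Lemma~\ref{law} gives
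\[
I'\le-\|D_x\|^2-\Big(1-\frac{d^2}{m_0\eps}\Big)\|H_x\|^2-R_{1/2}
+\frac{m_0}{4\eps}\|\bar D\|^2 .
\]
Lemma~\ref{key} with $a=\frac12$ turns this into \eqref{nl-ineq}.

Now let $I_0<\theta m_0\eps/2$. Because $d^2\le I$ and $2m_*>m_0$,
\eqref{nl-ineq} shows that $I'\le0$ whenever $I\le m_0\eps/2$. If $I$ reached
$m_0\eps/2$ for the first time at $T$, we would have
$I(T)\le I_0<m_0\eps/2$, a contradiction. Hence
$d^2\le I\le I_0<\theta m_0\eps/2$ for all $t\ge0$, which is the last
assertion.\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{nl-cor}.}
By Theorem~\ref{nl} and \eqref{poin},
\[
I'\le-\frac{1-\theta}{2}\big(\|D_x\|^2+\|H_x\|^2\big)
\le-\frac{(1-\theta)\pi^2}{4}I .
\]
Integrate in time and use \eqref{norm}.\qed

\section*{Appendix~I}

As in \cite{HL}, $H^{-1}_x$ denotes the dual of $H^1(-1,1)$. We check that
\begin{equation}\label{norm}
\|\tilde n\|_{H^{-1}_x}^2+\|\tilde p\|_{H^{-1}_x}^2\le I\le
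\Big(1+\frac4{\pi^2}\Big)
\big(\|\tilde n\|_{H^{-1}_x}^2+\|\tilde p\|_{H^{-1}_x}^2\big).
\end{equation}
For $v\in H^1$ we have $\int\tilde\delta v=-\int Dv_x$, so
$\|\tilde\delta\|_{H^{-1}_x}\le\|D\|$. Choose $v$ with $v_x=-D$ and
$\int v=0$. Then $\|v\|_{H^1}^2\le(1+4/\pi^2)\|D\|^2$ by Poincar\'e's
inequality, so $\|D\|^2\le(1+4/\pi^2)\|\tilde\delta\|_{H^{-1}_x}^2$. The same
bounds hold for $\tilde\eta$ and $H$. Adding them and applying the
parallelogram law in $H^{-1}_x$ gives \eqref{norm}.

\section*{Appendix~II}

Nonnegativity follows from the usual truncation argument (cf.~\cite{BHN,HL}).
By \eqref{field}, $\phi_x=\psi_x+\tilde\phi_x$ is bounded on
$[-1,1]\times[0,T]$ for each $T$. Testing the equation for $n$ with
$u=\min\{n,0\}$ gives
\[
\frac12\frac{d}{dt}\|u\|^2=-\|u_x\|^2+\int\phi_x\,u\,u_x
\le\frac14\|\phi_x\|_{L^\infty}^2\|u\|^2 .
\]
Since $u=0$ at $t=0$, Gronwall's inequality yields $u\equiv0$. The proof for
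$p$ is the same, with $-\phi$ in place of $\phi$.

\begin{thebibliography}{9}

\bibitem{A} {\sc E. Abdo}, {\em Generalized logarithmic Sobolev inequalities
on bounded domains and exponential decay to Boltzmann states for
Nernst--Planck--Navier--Stokes systems}, arXiv:2610.24756 (2026).

\bibitem{BD} {\sc P. Biler and J. Dolbeault}, {\em Long time behavior of
solutions to Nernst-Planck and Debye-H\"uckel drift-diffusion systems},
Ann. Henri Poincar\'e 1 (2000), 461--472.

\bibitem{BHN} {\sc P. Biler, W. Hebisch and T. Nadzieja}, {\em The Debye
system: existence and large time behavior of solutions}, Nonlinear Anal. 23
(1994), 1189--1209.

\bibitem{CI} {\sc P. Constantin and M. Ignatova}, {\em On the
Nernst-Planck-Navier-Stokes system}, Arch. Ration. Mech. Anal. 232 (2019);
arXiv:1806.11400.

\bibitem{H} {\sc C.-Y. Hsieh}, {\em Stability of radial solutions of the
Poisson-Nernst-Planck system in annular domains}, Discrete Contin. Dyn. Syst.
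Ser. B 24 (2019).

\bibitem{HL} {\sc C.-Y. Hsieh and T.-C. Lin}, {\em Exponential decay
estimates for the stability of boundary layer solutions to
Poisson-Nernst-Planck systems: one spatial dimension case}, SIAM J. Math.
Anal. 47 (2015); arXiv:1506.08211.

\bibitem{LLHLL} {\sc C.-C. Lee, H. Lee, Y. Hyon, T.-C. Lin and C. Liu},
{\em New Poisson-Boltzmann type equations: one-dimensional solutions},
Nonlinearity 24 (2011), 431--458.

\end{thebibliography}
\end{document}
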